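# Which impurity resonance carries the extended state in the Quantum Hall Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Landau band broadened by identical impurities at independent random positions, with $f$ impurities per flux quantum. The two-dimensional problem is treated with all scattering paths retained. We prove that at every density each band contains an extended energy $E_c$ strictly displaced from the Landau level. For Gaussian impurities of short range we determine the displacement up to a constant factor. It is of the order of the single-impurity resonance energy $\epsilon_m$, where $m$ is the integer part of $1/f$. This holds for non-integer $1/f$ in the lowest band, and in the $N$th band when $f<1/(2N+1)$. For $f<1$ the $s$-wave subband of the lowest band carries no net Hall conductance. For impurities of any fixed range the displacement vanishes faster than every power of $f$ as $f\to0$.

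## I. Introduction

When a Landau band is filled, the Hall conductance grows by one quantum. Localized states cannot change this conductance, so localization must fail somewhere in the band. This argument has been made rigorous for several random potentials [3,4]. By itself it does not say where in the band the failure occurs.

Gurvitz [1] studied this question for identical impurities. He kept one resonance on each impurity, the $s$-wave, and reduced the transport to hopping along a single chain. Neglecting self-crossing trajectories and imposing a constraint on the chain, he found an extended state at the energy of that resonance. He argued that it persists at arbitrarily small density.

An impurity of finite range, however, produces a whole sequence of resonances $\epsilon_0,\epsilon_1,\dots$, and each gives rise to a subband [2]. Here we keep all the resonances and all the trajectories. Our main result is that short-range impurities produce an extended energy, measured from the Landau level, with

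$$
C^{-1}\epsilon_m\le E_c\le C\epsilon_m,\qquad m=\lfloor 1/f\rfloor ,\tag{1.1}
$$

where $C$ depends only on $f$. Successive resonances differ by a factor of order $(r_0/\ell)^2$, with $r_0$ the impurity range and $\ell$ the magnetic length. Equation (1.1) therefore selects a single subband.

The reason is a count of states. An electron whose energy is far below $\epsilon_0,\dots,\epsilon_{k-1}$ must avoid $k$ orbitals on every impurity. This leaves it a finite fraction of the Landau level if $kf<1$, and none if $kf>1$. Two difficulties stand between this count and a proof. Clusters and voids of impurities put states into the gaps between subbands, with tails that can be as large as a power law [7]. Also, identical impurities offer no random coupling constants to average over.

Section II defines the model. Section III describes one impurity and states the results. Section IV makes the count of states local and quantitative, and Section V deduces localization between the resonances. The Hall conductance and the extended energy are obtained in Section VI. A summary and a comparison with earlier work follow in Sections VII and VIII.

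## II. Formulation of the problem

We use the coordinate $z=(x+iy)/\sqrt2\,\ell$ and the measure $d\mu=d^2z/\pi$, which counts flux quanta. The impurities form a Poisson set $X$ of intensity $f\,d\mu$, and each has the same radial potential $v\ge0$. Attractive impurities are covered by reversing the sign of the energy. Electron interactions and the mixing of Landau levels are neglected.

The lowest Landau level $\mathcal F\subset L^2(d\mu)$ consists of the functions $\psi=\hat\psi(z)e^{-|z|^2/2}$ with $\hat\psi$ entire. They obey $|\psi(z)|\le\|\psi\|$. The projection on $\mathcal F$ and the orthonormal orbitals centered at $w$ are

$$
\Pi(z,z')=e^{z\bar z'-|z|^2/2-|z'|^2/2},\qquad e_{w,l}(z)=\frac{(z-w)^l}{\sqrt{l!}}\,\Pi(z,w).
$$

With $\psi_l(w)=\langle e_{w,l},\psi\rangle$ we have

$$
\hat\psi(z)=e^{z\bar w-|w|^2/2}\sum_{l\ge0}\psi_l(w)\frac{(z-w)^l}{\sqrt{l!}} .\tag{2.1}
$$

The operator $\mathcal U$ with kernel $(\bar z-\bar z')^N\Pi(z,z')/\sqrt{N!}$ maps $\mathcal F$ isometrically onto the $N$th level and commutes with magnetic translations. By rotational symmetry, the Hamiltonian of any band is thus represented on $\mathcal F$ by the form sum

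$$
H=\sum_{w\in X}\sum_{l\ge0}\epsilon_l\,|e_{w,l}\rangle\langle e_{w,l}|,\qquad
\epsilon_l=\langle \mathcal Ue_{0,l},v\,\mathcal Ue_{0,l}\rangle>0 .\tag{2.2}
$$

Fix $0<q<1$ and put

$$
\alpha_k=\min_{l<k}\epsilon_l\quad(\alpha_0=\infty),\qquad \beta_k=\sup_{l\ge k}q^{k-l}\epsilon_l .
$$

We assume $\beta_0<\infty$.

Let $P_E$ be the spectral projection of $H$ on $[0,E]$, and write $\langle z\rangle=1+|z|$. We call $E$ *regular* if $\mathbb E|P_E(z,z')|$ decays faster than every power of $\langle z-z'\rangle$.

For a projection $P$ with such decay, covariant under magnetic translations, the Hall conductance in units of $e^2/h$ is [4]

$$
\sigma(P)=\mathbb E\iint(\bar zz'-z\bar z')\,P(0,z)P(z,z')P(z',0)\,d\mu(z)\,d\mu(z').\tag{2.3}
$$

A full Landau level has $\sigma=1$. Equivalently, $\sigma(P)=\mathcal T(PzP^\perp\bar zP-P\bar zP^\perp zP)$, where $\mathcal T$ is the trace per flux quantum and $P^\perp=1-P$ on $L^2$. By cyclicity of $\mathcal T$, $\sigma$ is additive on mutually orthogonal projections. We write $\sigma(E)=\sigma(P_E)$.

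An energy interval is *localized* if its spectral subspace almost surely has an orthonormal basis of eigenfunctions $\phi_i$, measurably chosen, with

$$
\mathbb E\sum_i|\phi_i(z)\phi_i(z')|\le C\langle z-z'\rangle^{-11}.\tag{2.4}
$$

This is much weaker than the usual exponential bound. An energy is *extended* if no open interval containing it is localized.

All kernel estimates below survive conjugation by $\mathcal U$ or $\mathcal U^*$, whose kernels have Gaussian decay. The conclusions therefore hold equally in the physical coordinates of the $N$th band.

## III. Resonances of a single impurity and the main results

### A. Gaussian impurity

Let $v(z)=(g/\rho)e^{-|z|^2/\rho}$, where $\rho=r_0^2/2\ell^2$. With $i=\min(l,N)$ and $j=|l-N|$,

$$
\epsilon_l=\frac g\rho\,\frac{i!}{(i+j)!}\int_0^\infty y^j\,[L_i^j(y)]^2e^{-y-y/\rho}\,dy .\tag{3.1}
$$

For $N=0$ this gives $\epsilon_l=g\rho^l/(1+\rho)^{l+1}$, and $\epsilon_0$ is the resonance of Ref. [1]. For any $N$, the coefficients of $L_N^j$ are polynomials in $j$. Hence $\beta_0<\infty$ whenever $q>\rho/(1+\rho)$.

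The Laguerre bound $|L_i^j(y)|\le\binom{i+j}{i}e^{y/2}$, which is an equality at $y=0$, gives

$$
\epsilon_l\le g\binom{i+j}{i}\rho^{\,j},\tag{3.2}
$$

with asymptotic equality as $\rho\to0$ at fixed $l$. Suppose that $N=0$ or $m\ge2N+1$. Then $|l-N|<m-N$ for all $l<m$. For $l\ge m$, successive right sides of (3.2) have ratio at most $(N+1)\rho$. Taking $q=1/2$, we find for small $\rho$

$$
\alpha_{m+1}=\epsilon_m,\qquad \beta_m\le2\epsilon_m,\qquad \epsilon_m/\alpha_m=O(\rho).\tag{3.3}
$$

### B. Plateaus and the extended energy

The logarithmic measure of a set of energies is $\int dE/E$ over that set. Below, $k\ge0$ and $n$ are integers.

**Theorem 1.**

(a) *Let $kf<1$. There is $\vartheta_0(f,k,q)>0$ such that, for $\vartheta\le\vartheta_0$, all energies in $[\beta_k/\vartheta,\ \vartheta\alpha_k]$ outside a set of logarithmic measure at most $\vartheta$ are regular and have $\sigma(E)=1$.*

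(b) *Let $kf<1<nf$ and $\beta_k\le K\alpha_n$. The same holds in $(0,\vartheta\alpha_n]$ with $\sigma(E)=0$, where now $\vartheta_0=\vartheta_0(f,k,n,q,K)$.*

(c) *For every $p>0$ and $f\le f_0(p,q)$, the interval $[f^p\beta_0,2f^p\beta_0]$ contains a regular energy with $\sigma(E)=1$.*

**Theorem 2.**

(a) *For every $f>0$ and every Landau band there is an extended energy $E_c>0$. For $f\le f_0(p,q)$ there is one with $0<E_c\le2f^p\beta_0$.*

(b) *Let $1/f$ be non-integer and $m=\lfloor1/f\rfloor$. Let $N=0$ or $m\ge2N+1$. For Gaussian impurities with $\rho\le\rho_0(f,N)$ there is an extended energy satisfying (1.1), with $C$ depending only on $f$. In particular,*

$$
E_c\asymp g\,(r_0/\ell)^{2(\lfloor1/f\rfloor-N)}\qquad\text{as } r_0/\ell\to0 .\tag{3.4}
$$

## IV. Orbitals of many impurities

Fix $k,n$ with $kf<1<nf$. For Theorem 1(a) take $n=\lfloor1/f\rfloor+1$. Until the final bounds (5.10), constants $c,C>0$ depend only on $f,k,n,q,K$.

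Divide the plane into unit cells centered at $x\in\mathbb Z^2$. Let $\chi_x$ be the indicator of a cell, and $\chi_S$ that of a set $S$ of cells. The following lemma, proved in the Appendix, says that $k$ orbitals per impurity are locally independent while $n$ orbitals are locally complete.

**Lemma 1.** *For large $\lambda$ there are random numbers $\Theta_x\ge1$, determined by the impurities within distance $\lambda+1$ of $x$, such that*

$$
\mathbb P(\Theta_x>y)\le C\lambda^3y^{-c/\ln\lambda}\tag{4.1}
$$

*and the following hold.*

(i) *For each impurity $w$ in the cell $x$ and each $l<k$ there is $\phi_{w,l}\in\mathcal F$ with $|\phi_{w,l}(z)|\le\Theta_xe^{-c|z-w|^2}$ and*

$$
\langle e_{w',l'},\phi_{w,l}\rangle=\delta_{ww'}\delta_{ll'}\qquad(w'\in X,\ |w'-w|<\lambda,\ l'<k).
$$

(ii) *For $\psi\in\mathcal F$ and $z$ in the cell $x$,*

$$
|\psi(z)|\le\Theta_x\Big(\sum_{w\in X,\,|w-x|<\lambda}e^{-c|w-x|^2}\sum_{l<n}|\psi_l(w)|+e^{-c\lambda^2}\|\psi\|\Big).
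$$

Let $\Omega$ be a rectangle of cells with sides at most $L$, where $L$ is large. Put

$$
\kappa=\ln L,\qquad\lambda=\kappa^2 .
$$

Let $\mathcal A$ be the event that every cell within distance $2\lambda$ of $\Omega$ has at most $\kappa^3$ impurities and $\Theta_x\le e^{\kappa^3}$. By (4.1) and the Poisson tail, $\mathbb P(\mathcal A^c)\le e^{-2\kappa^2}$.

Let $A$ be the map into $\mathcal F$ whose columns are the $e_{w,l}$ with $w\in X\cap\Omega$ and $l<k$. Let $J_\Omega=\Pi 1_U\Pi$, where $U$ is the set of points within distance 1 of $\Omega^c$. Define

$$
\mathcal N(\psi)^2=\sum_{w\in X\cap\Omega}\sum_{l<n}|\psi_l(w)|^2+\langle\psi,J_\Omega\psi\rangle,\qquad
\Gamma_S=C\kappa^3\max\{1,\Theta_x:x\in S\cap\Omega\}.
$$

We claim that on $\mathcal A$ there is a map $\Phi$ such that, for every $S$,

$$
A^*\Phi=1,\qquad\|\Phi\chi_S\|\le\Gamma_S,\qquad\|\chi_S\psi\|\le\Gamma_S\,\mathcal N(\psi).\tag{4.2}
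$$

Let $\Phi_0$ have columns $\phi_{w,l}$. The Schur test gives the second bound for $\Phi_0$, and also $\|A^*\Phi_0-1\|\le e^{-c\kappa^4}$. Thus $\Phi=\Phi_0(A^*\Phi_0)^{-1}$ has the first two properties.

For the third, cells outside $\Omega$ are controlled directly by $J_\Omega$. If $w\notin\Omega$, the unit disc about $w$ lies in $U$. Orthogonality of the $e_{w,l}$ on that disc gives

$$
\sum_{l<n}|\psi_l(w)|^2\le C\int_{|z-w|<1}|\psi|^2d\mu .
$$

Square (ii), apply the Cauchy–Schwarz inequality and sum over $x\in S\cap\Omega$. This yields

$$
\|\chi_S\psi\|\le\tfrac12\Gamma_S\,\mathcal N(\psi)+e^{-c\kappa^4}\|\psi\|.
$$

The choice $S=\mathbb Z^2$ bounds $\|\psi\|$ by $C\kappa^3e^{\kappa^3}\mathcal N(\psi)$. Substituting this back proves (4.2).

## V. Localization between the resonances

### A. Effective Hamiltonian

We treat cases (a) and (b) of Theorem 1 together, one octave $t\le E\le2t$ at a time. Let $\zeta$ run over the circle $|\zeta|=E$, and set

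$$
\begin{aligned}
\text{(a)}\quad& b=0,&&\omega=-\zeta,&&\theta=\max(\beta_k/t,\ 2t/\alpha_k),\\
\text{(b)}\quad& b=\alpha_n,&&\omega=\alpha_n,&&\theta=2t/\alpha_n .
\end{aligned}
$$

The number $\theta$ is assumed small. The Hamiltonian of a rectangle is

$$
H_\Omega=ADA^*+W+bJ_\Omega .
$$

Here $D=\mathrm{diag}(\epsilon_l)_{l<k}$, and $W$ is the part of (2.2) with $w\in\Omega$ and $l\ge k$. The exterior of $\Omega$ is thus empty in case (a) and is a barrier in case (b).

The entries of $D$ may be arbitrarily large compared with $E$. To obtain bounds independent of them we use

$$
\mathcal M_\Omega=\begin{pmatrix}(\zeta-W-bJ_\Omega)/\omega&A\\A^*&\omega D^{-1}\end{pmatrix},\qquad G_\Omega=\mathcal M_\Omega^{-1}.\tag{5.1}
$$

For $k=0$ only the first block is present. By the Schur complement formula, $G_\Omega$ exists exactly when $\zeta$ is outside the spectrum of $H_\Omega$. Its first block is then

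$$
G_{11}=\omega(\zeta-H_\Omega)^{-1}.\tag{5.2}
$$

Taking the adjoint of $\mathcal M_\Omega$ replaces $\zeta$ by $\bar\zeta$.

We extend $\mathcal M_\Omega$ by the identity to $L^2(d\mu)\oplus\ell^2(X)^k$. Functions of position act on both summands. Note that $\sum_lq^l|e_{w,l}(z)|^2=e^{-(1-q)|z-w|^2}$, $\beta_k\le C|\omega|$ and $\|\omega D^{-1}\|\le1$. If no cell of $\Omega$ has more than $\kappa^3$ impurities, it follows that for $\Omega'\subset\Omega$

$$
\begin{aligned}
\|\chi_x\mathcal M_\Omega\chi_y\|&\le C\kappa^3e^{-c|x-y|^2},\\
\|\chi_x(\mathcal M_\Omega-\mathcal M_{\Omega'})\chi_y\|&\le C\kappa^3e^{-c|x-y|^2-c\,\mathrm{dist}(x,\Omega\setminus\Omega')^2}.
\end{aligned}\tag{5.3}
$$

Call $\Omega$ *$L$-good* if none of its cells has more than $\kappa^3$ impurities and, for all $|\zeta|=E$ and all $x,y\in\mathbb Z^2$,

$$
\|G_\Omega\|\le e^{L^{1/4}},\qquad\|\chi_xG_\Omega\chi_y\|\le e^{\sqrt L-100|x-y|/\sqrt L}.\tag{5.4}
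$$

This event depends only on $X\cap\Omega$. The empty rectangle is good, since its $G$ is a bounded combination of $\Pi$ and the identity.

Introduce the scales

$$
L_0=\big\lfloor\exp\big((\ln\theta^{-1})^{1/4}\big)\big\rfloor,\qquad L_j=10^{6j}L_0 ,
$$

so that $e^{-2\ln^4L_0}\le\theta\le e^{-\ln^4L_0}$. We shall prove that, for $E\in[t,2t]$ outside a set of length $\theta^2t$,

$$
\mathbb P(\Omega\text{ is not }L_j\text{-good})\le e^{-\ln^2L_j}\tag{5.5}
$$

for every $j$ and every rectangle with sides at most $L_j$.

### B. The initial scale

Let $L=L_0$ and assume $\mathcal A$. We compare $\mathcal M_\Omega$ with

$$
\mathcal M^0=\begin{pmatrix}-T&A\\A^*&\Delta\end{pmatrix},
$$

extended in the same way. In case (a), $T=1$ and $\Delta=0$. In case (b), $T=W/\alpha_n+J_\Omega$ and $\Delta=\alpha_nD^{-1}$.

In both cases $0\le\Delta\le1$ and $0\le T\le\Gamma_S$, after enlarging the constant in $\Gamma_S$. The operator $\mathcal M^0$ obeys the first bound in (5.3). The difference $\mathcal M_\Omega-\mathcal M^0$ obeys it with an extra factor $\theta$.

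Suppose that

$$
-T\psi+A\xi=\Pi\chi_S\varphi,\qquad A^*\psi+\Delta\xi=\chi_S\eta,\qquad\|\varphi\|,\|\eta\|\le1 .
$$

Put $Z=\|\chi_S\psi\|+\|\chi_S\xi\|$. Pair the equations with $\psi$ and $\xi$ and subtract the real parts. This gives

$$
\langle\psi,T\psi\rangle+\langle\xi,\Delta\xi\rangle\le Z .
$$

Since $\xi=\Phi^*(\Pi\chi_S\varphi+T\psi)$, we have $\|\chi_S\xi\|\le\Gamma_S(1+\sqrt{\Gamma_SZ})$. In case (a), $\|\psi\|\le\sqrt Z$. In case (b),

$$
\mathcal N(\psi)\le\|A^*\psi\|+\langle\psi,T\psi\rangle^{1/2}\le1+2\sqrt Z,
$$

and (4.2) applies. In either case $Z\le2\Gamma_S+3\Gamma_S^{3/2}\sqrt Z$, so $Z\le C\Gamma_S^3$.

For $S=\mathbb Z^2$ this shows that the self-adjoint operator $\mathcal M^0$ has an inverse $G^0$. Call a cell of $\Omega$ *rough* if $\Theta_x>L^{1/100}$, and let $\chi$ be the indicator of all other cells of the plane. We have obtained

$$
\|G^0\|\le e^{4\kappa^3},\qquad\|\chi G^0\chi\|\le L^{1/10}.\tag{5.6}
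$$

The first bound is too weak for the usual Combes–Thomas argument [8]. We therefore use a weight that is constant near the rough cells.

By (4.1) a cell is rough with probability at most $e^{-\sqrt\kappa}$. Cells at mutual distances greater than $3\lambda$ are independent. Put $R=\kappa^5$. The probability that some disc of radius $R$ centered in $\mathbb Z^2$ contains $\kappa^2$ or more rough cells so separated is at most

$$
CL^2\big(CR^2e^{-\sqrt\kappa}\big)^{\kappa^2}\le e^{-2\kappa^2}.
$$

Exclude this event, and let $\mathcal B$ be the union of the discs of radius $3\lambda$ about the rough cells. In any disc of radius $R/2$, the set $\mathcal B$ is covered by at most $\kappa^2$ discs of radius $6\lambda$. By radial projection, a path from the center of such a disc to its boundary has length at least $R/2-12\kappa^4\ge R/4$ outside $\mathcal B$.

Fix $y$. Let $h(z)$ be the infimum, over paths from $y$ to $z$, of the length outside $\mathcal B$. The function $h$ is 1-Lipschitz and constant on each disc of $\mathcal B$. Cutting a path at successive exits from discs of radius $R/2$ gives

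$$
h(z)\ge|z-y|/2-R .
$$

We truncate $h$ at an arbitrarily large value. Put $\tau=L^{-1/4}$ and

$$
Y=e^{\tau h}\mathcal M^0e^{-\tau h}-\mathcal M^0 .
$$

By (5.3), $\|\chi_xY\chi_{x'}\|\le C\tau\kappa^3e^{-c|x-x'|^2}$. This block vanishes when one of the two cells is rough and $|x-x'|\le2\lambda$. Hence $Y_1=\chi Y\chi$ satisfies

$$
\|Y_1\|\le C\tau\kappa^3,\qquad\|Y-Y_1\|\le e^{-c\kappa^4}.
$$

By (5.6), $\|\chi G^0Y_1\|\le1/2$. Therefore

$$
(\mathcal M^0+Y_1)^{-1}=G^0-G^0Y_1(1+\chi G^0Y_1)^{-1}\chi G^0
$$

has norm at most $e^{9\kappa^3}$. The remaining terms of $e^{\tau h}\mathcal M_\Omega e^{-\tau h}$ have norm at most $e^{-c\kappa^4}+C\kappa^3\theta$, and $\theta\le e^{-\kappa^4}$. Thus

$$
\|e^{\tau h}G_\Omega e^{-\tau h}\|\le2e^{9\kappa^3}.
$$

The same holds with $h=0$. These two bounds imply (5.4), which proves (5.5) for $j=0$.

### C. Averaging over the energy

At larger scales we need to keep $E$ away from the spectrum of $H_\Omega$. We do so by discarding a small set of energies.

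The mean number of eigenvalues of $H_\Omega$ in $[t/2,3t]$ is at most $CL^2$. In case (a) their number is at most $\operatorname{rank}A+2\operatorname{tr}W/t\le C|X\cap\Omega|$. In case (b) any state of energy at most $3t\le b/2$ has at least half its weight in $\Omega$. The number is then at most $2\mu(\Omega)$.

Let $d_\Omega(E)$ be the distance from $E$ to the spectrum, and let $\delta=e^{-L^{1/5}}$. Then

$$
\int_t^{2t}\mathbb P\big(d_\Omega(E)<\delta t\big)\,dE\le CL^2\delta t .
$$

Discard every $E$ at which the integrand exceeds $\sqrt\delta$ for some $L=L_j$ and one of the at most $L^2$ shapes of rectangle. The total length discarded is at most

$$
Ct\sum_jL_j^4e^{-L_j^{1/5}/2}\le\theta^2t .\tag{5.7}
$$

We also discard the countably many energies that are eigenvalues of $H$ with positive probability.

Suppose that $d_\Omega(E)\ge\delta t$ and that $\mathcal A$ holds. Since $H_\Omega\ge0$, the whole circle $|\zeta|=E$ is at distance at least $\delta t$ from the spectrum. By (5.2), $\|G_{11}\|\le2/(\theta\delta)$. From $A^*\Phi=1$, the other blocks are

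$$
G_{21}=\Phi^*(1-\mathcal M_{11}G_{11}),\qquad G_{12}=(1-G_{11}\mathcal M_{11})\Phi,\qquad G_{22}=-\Phi^*\mathcal M_{11}G_{12}.
$$

Hence $\|G_\Omega\|\le e^{C\kappa^4}/\delta\le e^{L^{1/4}}$. At a retained energy, this bound and $\mathcal A$ hold with probability at least $1-2e^{-2\kappa^2}$.

### D. Passage to the next scale

We use a fixed-energy multiscale argument [10]. Let $L=L_{j+1}$ and $L'=L_j$. Let $\Lambda_{L'}(x)$ be the square of cells $x'$ with $|x'-x|_\infty<L'/2$, and put $\Omega_x=\Omega\cap\Lambda_{L'}(x)$. The resolvent identity is

$$
G_\Omega=G_{\Omega_x}+G_{\Omega_x}(\mathcal M_{\Omega_x}-\mathcal M_\Omega)G_\Omega .
$$

If $\Omega_x$ is $L'$-good and (5.3) holds, then

$$
\|\chi_xG_{\Omega_x}(\mathcal M_{\Omega_x}-\mathcal M_\Omega)\chi_{x'}\|\le e^{-40\sqrt{L'}-10|x-x'|/\sqrt{L'}} .\tag{5.8}
$$

To see this, insert $\sum_u\chi_u$ after $G_{\Omega_x}$ and split the number 100 in (5.4) as $90+10$. With $d=\mathrm{dist}(u,\Omega\setminus\Omega_x)\ge L'/2-1-|x-u|$, we have

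$$
\frac{90|x-u|}{\sqrt{L'}}+cd^2\ge45\sqrt{L'}-C,\qquad
\frac{10|x-u|}{\sqrt{L'}}+\frac c2|u-x'|^2\ge\frac{10|x-x'|}{\sqrt{L'}}-C .
$$

Summing over $u$ gives (5.8) with a spare factor $C\kappa^3e^{-4\sqrt{L'}}$.

Call $x$ bad if $\Omega_x$ is not $L'$-good. At most $4L^2$ of the $\Omega_x$ are nonempty. By independence, the probability of two bad points more than $2L'$ apart is at most $16L^4e^{-2\ln^2L'}$. Combine this with Section V C. Outside an event of probability $e^{-\kappa^2}$, the event $\mathcal A$ holds, $\|G_\Omega\|\le e^{L^{1/4}}$, and all bad points lie within $2L'$ of one point $x_*$.

Fix $y$ and let

$$
\varrho(x)=\min(|x-y|,|x-x_*|)/\sqrt{L'},\qquad M=\sup_xe^{\varrho(x)}\|\chi_xG_\Omega\chi_y\|,
$$

with $\varrho$ truncated at an arbitrarily large value. At a bad point the expression under the supremum is at most $e^{2\sqrt{L'}+L^{1/4}}$. At any other point it is at most $e^{\sqrt{L'}}+M/2$, by the resolvent identity and (5.8). Hence $M\le e^{\sqrt L}$.

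Taking adjoints gives the same estimate with $x$ and $y$ exchanged. One of $x,y$ is at least $|x-y|/2$ from $x_*$, so

$$
\|\chi_xG_\Omega\chi_y\|\le e^{\sqrt L-500|x-y|/\sqrt L}.
$$

This completes the induction for (5.5).

### E. The Fermi projection

Let $P_\Omega$ be the spectral projection of $H_\Omega$ on $[0,E]$. For a good rectangle,

$$
P_\Omega=\frac1{2\pi i}\oint_{|\zeta|=E}G_{11}\,\frac{d\zeta}{\omega},\qquad|\zeta/\omega|\le1 .
$$

Take a rectangle $\Omega$ of any size and any cell $x$, and put $\Omega_j=\Omega\cap\Lambda_{L_j}(x)$. Suppose $\Omega_j$ and $\Omega_{j+1}$ are good at their respective scales. Then (5.8) and the first bound in (5.4) give $\|\chi_x(P_{\Omega_{j+1}}-P_{\Omega_j})\|\le e^{-\sqrt{L_j}}$. Otherwise this norm is at most 1. Summing over scales, we get

$$
\mathbb E\|\chi_x(P_\Omega-P_{\Omega_j})\|\le Ce^{-\ln^2L_j}.\tag{5.9}
$$

By (5.4), (5.5) and the Gaussian decay of $\Pi$, the same bound holds for $\mathbb E\|\chi_xP_{\Omega_j}\chi_y\|$ when $|x-y|\ge L_j$.

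As $\Omega$ increases to the plane, the impurity forms increase to that of $H$, and $J_\Omega\to0$ strongly. Thus $H_\Omega\to H$ in the strong resolvent sense. Since $E$ is almost surely not an eigenvalue, $P_\Omega\to P_E$ strongly [11]. By Fatou's lemma, (5.9) also holds for the whole plane.

Now take $\Omega=\Lambda=\Lambda_L(0)$ with $L$ arbitrary, and let $d(z)=\mathrm{dist}(z,\partial\Lambda)$. Define

$$
\text{(a)}\quad P=\Pi-P_E,\quad Q_L=\Pi-P_\Lambda;\qquad\qquad\text{(b)}\quad P=P_E,\quad Q_L=P_\Lambda .
$$

If $L_j\le d(x)$, then $\Omega_j$ is the full square $\Lambda_{L_j}(x)$ for $x\in\Lambda$ and is empty for $x\notin\Lambda$. Also $P_\emptyset=\Pi$ in case (a), and $P_\emptyset=0$ in case (b).

Apply the preceding bounds at the largest scale below $|x-y|$ or $d(x)$. They pass to kernels, because $Q(z,z')=\langle e_{z,0},Qe_{z',0}\rangle$ for an operator $Q$ on $\mathcal F$. For every $p$ we obtain, with $C_p$ independent of $L$,

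$$
\begin{aligned}
\mathbb E|P(z,z')|+\mathbb E|Q_L(z,z')|&\le C_p\langle z-z'\rangle^{-p},\\
\mathbb E|Q_L(z,z')-1_\Lambda(z)P(z,z')|&\le C_p\langle d(z)\rangle^{-p}.
\end{aligned}\tag{5.10}
$$

In particular, every retained energy is regular.

## VI. Hall conductance and the extended state

### A. Projections without Hall conductance

The local Hall conductance of a finite-rank projection integrates to zero [12]. We use this fact in the following form.

**Lemma 2.** *Let $P$ be a covariant projection in $\mathcal F$. If there are random projections $Q_L$ in $\mathcal F$ satisfying (5.10) with $p=9$, then $\sigma(P)=0$.*

*Proof.* For a projection $Q$ put

$$
s_Q(z_0)=\iint(\bar z_0z+\bar zz'+\bar z'z_0-\text{c.c.})\,Q(z_0,z)Q(z,z')Q(z',z_0)\,d\mu(z)\,d\mu(z').
$$

Covariance gives $\mathbb Es_P(z_0)=\sigma(P)$. By (5.10), $\int\langle z\rangle^2Q_L(z,z)\,d\mu$ is almost surely finite. Thus $Q_L$ has finite rank, and

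$$
\int s_{Q_L}\,d\mu=3\operatorname{tr}[Q_L\bar zQ_L,\ Q_LzQ_L]=0 .
$$

Let $r=\max(|z-z_0|,|z'-z_0|)$ and $d=d(z_0)$. All kernels are bounded by 1. Consider the mean absolute difference between the triple product for $Q_L$ and $1_\Lambda(z_0)$ times that for $P$. It is at most $C\langle r+d\rangle^{-9}$. This follows from the first line of (5.10) if $r\ge d/2$, and from the second otherwise.

The prefactor in $s_Q$ is at most $2r^2$ in modulus. Hence

$$
\mathbb E|s_{Q_L}(z_0)-1_\Lambda(z_0)s_P(z_0)|\le C\langle d\rangle^{-3}.
$$

Integration over $z_0$ gives $\mu(\Lambda)|\sigma(P)|\le CL$. Letting $L\to\infty$ proves the lemma. ∎

### B. Proof of Theorem 1

By Lemma 2 and additivity, the retained energies have $\sigma(E)=1$ in case (a) and $\sigma(E)=0$ in case (b). The dyadic octaves that meet the stated windows have $\theta\le2\vartheta$. Over these octaves, $\sum\theta^2\le11\vartheta^2\le\vartheta$. This proves (a) and (b).

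For (c), repeat case (a) with $k=0$, $t=f^p\beta_0$ and $\theta=f$. There is no block $A$, so Lemma 1 is not needed and $\mathcal A$ reduces to the bound on the number of impurities per cell. The constants are uniform in $f\le1$.

At the initial scale, $\Omega$ has no impurities with probability at least $1-fL_0^2\ge1-e^{-\ln^2L_0}$, and is then good. The bounds (5.3) and the eigenvalue count acquire a factor $\beta_0/t=f^{-p}\le e^{2p\kappa^4}$. For small $f$ this factor is absorbed in (5.7) and in the spare factor of (5.8). The rest of the argument is unchanged. ∎

### C. Proof of Theorem 2

Let $0<E_-<E_+$ be regular, with $\sigma(E_-)=0$ and $\sigma(E_+)=1$. We show that $[E_-,E_+]$ contains an extended energy.

Suppose it does not. By compactness, the range of $P=P_{E_+}-P_{E_-}$ then has a basis obeying (2.4). Let $Q_L$ project on the $\phi_i$ that have at least half their weight in $\Lambda$. The first line of (5.10), with $p=9$, follows at once.

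Since $|\phi_i|\le1$, each omitted function has $\int_{\Lambda^c}|\phi_i|\,d\mu\ge1/2$. For $z\in\Lambda$ this gives

$$
\mathbb E|(P-Q_L)(z,z')|\le2\int_{\Lambda^c}\mathbb E\sum_i|\phi_i(z)\phi_i(u)|\,d\mu(u)\le C\langle d(z)\rangle^{-9}.
$$

For $z\notin\Lambda$, the same argument applied to the retained functions bounds $\mathbb E|Q_L(z,z')|$. Lemma 2 yields $\sigma(P)=0$, whereas additivity gives $\sigma(P)=1$. This is a contradiction.

For part (a), use Theorem 1(b) with $k=0$, any $n>1/f$ and $K=\beta_0/\alpha_n$. It supplies arbitrarily small $E_->0$. Theorem 1(a) with $k=0$ supplies $E_+$. For small $f$ we take $E_+$ from Theorem 1(c) instead.

For part (b), take $k=m$, $n=m+1$, $q=1/2$ and $K=2$, as allowed by (3.3). Choose $\vartheta<\ln2$ for which both parts of Theorem 1 apply. This choice depends only on $f$. For small $\rho$, (3.3) gives $4\epsilon_m/\vartheta\le\vartheta\alpha_m$. We can therefore choose

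$$
E_-\in[\vartheta\epsilon_m/2,\ \vartheta\epsilon_m],\qquad E_+\in[2\epsilon_m/\vartheta,\ 4\epsilon_m/\vartheta].
$$

This proves (1.1) with $C=4/\vartheta$, and (3.2) gives (3.4). ∎

## VII. Summary

Identical impurities at random positions displace an extended energy from each Landau level, at any density. The displacement is upward for repulsive impurities and downward for attractive ones.

For short-range impurities in the lowest band, with $1/f$ non-integer, the Hall quantum is collected within a constant factor of $\epsilon_{\lfloor1/f\rfloor}$. Each subband with $l<\lfloor1/f\rfloor$ lies between two windows with $\sigma=1$, and so carries no net Hall conductance. As the field is raised, the extended energy descends a staircase. It loses a factor of order $(r_0/\ell)^2$ each time the number of flux quanta per impurity passes an integer.

The Gaussian shape entered the proof of (1.1) only through (3.3). In the lowest band, any repulsive radial potential supported in $|z|^2\le\rho$ has $\epsilon_{l+1}\le\rho\epsilon_l$, and so obeys the same law.

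## VIII. Discussion

Theorem 2(a) establishes, without the single-chain approximation, the existence of an extended energy and the direction of its shift proposed in Ref. [1]. For the lowest band the position proposed there, $E_c=\epsilon_0$, has the right order when $f>1$. In the dilute case the Hall quantum belongs to a resonance of higher angular momentum, which a model with one state per impurity omits.

Azbel and Halperin [2] found the splitting into subbands by perturbation theory in the impurity range. The count of states behind (1.1) is natural in their picture. The contribution here is a proof of where the Hall conductance changes in an infinite Poisson sample, whose subbands are not separated by gaps. We know of no earlier proof of this.

Germinet, Klein and Schenker, and subsequently Germinet, Klein and Mandy [3], derived delocalization from the jump of the Hall conductance across a Landau band. Section VI follows the same principle. They treat the unprojected Hamiltonian and, for lattice impurities with random strengths, also bound the rate of transport, which we do not. The additional information in (1.1) is the position of the jump, at a fraction of order $(r_0/\ell)^{2(m-N)}$ of the $s$-wave energy.

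For zero-range impurities of random strength, one in each lattice cell, localization away from the Landau level at high fields was proved in Ref. [13]. Related numerical work is in Ref. [14]. This agrees with (1.1), since in the lowest band $\epsilon_m\to0$ at zero range for $m\ge1$.

The threshold $kf=1$ is that of the sampling and interpolation theorems in Fock space [5]. Those theorems require separation or uniform lower density, and a Poisson set has neither. Completeness for Poisson sets was studied in Ref. [6]. Lemma 1 is a local probabilistic version of these results and uses the classical interpolation formula. The estimate (5.6) follows the standard treatment of saddle-point systems [9].

Several questions remain open. We have not shown that the extended energy is unique, and other subbands could contain transitions that cancel in pairs. We have not determined the critical exponent. Our definition of an extended energy also allows an infinitely degenerate level with no localized basis, like a clean Landau level. Finally, Theorem 1 omits a small set of energies, and (1.1) is not proved when $1/f$ is an integer.

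## Appendix: Polynomials vanishing at the impurities

We prove Lemma 1. Choose $\gamma>0$ with $kf\le1-8\gamma$ and $nf\ge1+8\gamma$. Sums and products below run over the impurities with $|w|<\lambda$. Put

$$
F(z)=\prod_w(1-z/w),\qquad F_w(z)=\frac{F(z)}{1-z/w}.
$$

*Moments.* For $|a|\le1$, the Poisson formula gives

$$
\mathbb E|F(z)|^a=\exp\Big(f\int_{|w|<\lambda}(e^{ay}-1)\,d\mu(w)\Big),\qquad y=\ln|1-z/w| .
$$

The angular mean of $y$ is $\ln^+|z/w|$. Hence $\int y\,d\mu$ equals $|z|^2/2$ for $|z|\le\lambda$, and $\lambda^2/2+\lambda^2\ln(|z|/\lambda)$ otherwise. It is always at most $|z|^2/2$, and it is at least $|z|^2/2-9$ for $|z|\le\lambda+3$.

Substituting $w=zu$ shows that

$$
\int_{|w|<\lambda} y^2e^{|y|}d\mu\le C(1+|z|^2)\ln\lambda .
$$

Indeed, the singularities at $u=0,1$ are integrable, and the integrand is $O(|u|^{-2})$ at infinity.

Now use $e^{ay}-1\le ay+a^2y^2e^{|y|}$, and take $s=s_0/\ln\lambda$ with $s_0$ small and $4ns\le1$. For $|j|\le2n$ we get

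$$
\mathbb E|F(z)|^{js}\le Ce^{s(jf/2+\gamma)|z|^2}.\tag{A1}
$$

This holds for all $z$ if $j\ge0$, and for $|z|\le\lambda+3$ if $j<0$.

Let $R_w=2\big(1+|w|+\sum_{w'\ne w}|w-w'|^{-1}\big)$, and define

$$
\begin{aligned}
Z_1&=\sup_z|F|^ke^{-(1/2-\gamma)|z|^2},& Z_2&=\sup_{|z|\le3}|F|^n,\\
Z_3&=\sup_{|z|=\lambda+2}|F|^{-n}e^{(1/2+\gamma)|z|^2},\qquad& Z_4&=\max_wR_w^{2n}|F_w(w)|^{-n}e^{(1/2+\gamma)|w|^2}.
\end{aligned}
$$

We claim that

$$
\mathbb EZ_i^s\le C\lambda^3,\qquad i=1,\dots,4 .\tag{A2}
$$

Positive powers of $|F|$ are subharmonic everywhere, and negative powers are subharmonic for $|z|>\lambda$. Bound each value by the mean over a unit disc. Moving the Gaussian weight within that disc costs a constant and the replacement of $\gamma$ by $2\gamma$. By (A1), $\mathbb EZ_2^s\le C$, while $\mathbb EZ_1^s$ and $\mathbb EZ_3^s$ are at most $C\int e^{-s\gamma|z|^2}d\mu\le C\ln\lambda$.

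For $Z_4$, bound the maximum by a sum. Given an impurity at $w$, the others are again Poisson (Mecke's formula). By the Cauchy–Schwarz inequality,

$$
\mathbb EZ_4^s\le f\int_{|w|<\lambda}(\mathbb ER_w^{4ns})^{1/2}\,(\mathbb E|F(w)|^{-2ns})^{1/2}\,e^{s(1/2+\gamma)|w|^2}d\mu(w).
$$

Here $\mathbb ER_w^{4ns}\le\mathbb ER_w\le C\lambda$. The product of the other two factors is bounded, by (A1). This proves (A2).

*Independence of $k$ orbitals.* Move the given impurity to the origin by a magnetic translation, and form $F$ from the other impurities. Let $p_l$ be the Taylor polynomial of degree $k-1$ of $z^l/(\sqrt{l!}\,F^k)$ at 0, and put $\hat\phi_{0,l}=p_lF^k$.

This function equals $z^l/\sqrt{l!}+O(z^k)$ at the origin and vanishes to order $k$ at the other impurities in the disc. By (2.1) it has the required overlaps. Since $F(0)=1$, Cauchy's estimates bound the coefficients of $p_l$ by $CZ_1^{k-1}$. Hence

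$$
|\phi_{0,l}(z)|\le CZ_1^ke^{-\gamma|z|^2/2}.
$$

Denote this value of $Z_1$, for the impurity $w$, by $Z_1(w)$. By Mecke's formula, its maximum over the impurities of a cell also obeys (A2).

*Completeness of $n$ orbitals.* Move the center of the cell to the origin. Let $t_w$ be the Taylor polynomial of degree $n-1$ of $\hat\psi/F_w^n$ at $w$. For $|z|\le1$, the residue theorem gives Hermite's formula

$$
\hat\psi(z)=\sum_wF_w(z)^nt_w(z)+\frac{F(z)^n}{2\pi i}\oint_{|u|=\lambda+2}\frac{\hat\psi(u)\,du}{F(u)^n(u-z)} .\tag{A3}
$$

The last term is at most $CZ_2Z_3e^{-\gamma\lambda^2}\|\psi\|$. Also $|F_w(z)|^n\le2^nZ_2$. This is immediate for $|w|\ge2$, and for $|w|<2$ it follows from the maximum principle on $|z|\le3$.

On the disc $|u-w|\le1/R_w$ we have

$$
|F_w(u)|\ge\tfrac12|F_w(w)|,\qquad|e^{u\bar w-|w|^2/2}|\le Ce^{|w|^2/2}.
$$

Use Cauchy's estimates on this disc, together with (2.1) and $|z-w|\le R_w$. They give

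$$
|t_w(z)|\le CR_w^{2n}|F_w(w)|^{-n}e^{|w|^2/2}\sum_{l<n}|\psi_l(w)|\le CZ_4e^{-\gamma|w|^2}\sum_{l<n}|\psi_l(w)| .
$$

Substitution in (A3) proves (ii). Both parts of the lemma thus hold with

$$
\Theta_x=1+CZ_2(Z_3+Z_4)+C\max_{w\text{ in the cell }x}Z_1(w)^k ,
$$

where empty maxima are zero. By (A2), $\mathbb E\Theta_x^{s/2n}\le C\lambda^3$, and Markov's inequality gives (4.1). ∎
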